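\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{Id}

\title{A short proof of the universality of the Tandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

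\begin{document}

\begin{abstract}
Astorg, Benini and Fagella proved that the boundary of the Tandelbrot set embeds in the activity locus of an asymptotic value, for a large class of natural families of meromorphic maps. We give a short, self-contained proof of their theorem. Instead of showing that a straightening map is bijective, we construct its inverse directly: each parameter of the Tandelbrot set defines a pull-back operator on quasiconformal maps, and a single contraction estimate shows that this operator has exactly one fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Small copies of the Mandelbrot set are seen wherever a critical point of a rational map bifurcates. Their origin was explained by Douady and Hubbard \cite{DH}: a suitable restriction of an iterate is quadratic-like, it can be straightened to a quadratic polynomial, and in a good family straightening is a homeomorphism between connectedness loci. On this basis McMullen \cite{McM} showed that copies of the boundary of the Mandelbrot set, or of its analogues of higher degree, are dense in the bifurcation locus of any family of rational maps.

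For a transcendental meromorphic map, bifurcations may also be caused by an asymptotic value. The place of quadratic-like maps is then taken by the \emph{tangent-like maps} of Ga{\l}\k{a}zka and Kotus \cite{GK}. These are holomorphic universal coverings $U\to V\setminus\{v\}$, where $U\Subset V$ are quasidisks. The model family is
\[
T_\alpha(z)=\frac{e^{(\alpha-1)z/8}-1}{\alpha e^{(\alpha-1)z/8}-1},\qquad \alpha\in\C\setminus\{1\}.
\]
The map $T_\alpha$ omits the values $1$ and $1/\alpha$, and the origin is a fixed point of multiplier $1/8$. We write $\Omega_\alpha$ for its basin and $K_\alpha=\rs\setminus\Omega_\alpha$ for the filled Julia set, which contains $\infty$ and all prepoles. The \emph{Tandelbrot set} is
\[
\tcal=\{\alpha\in\C\setminus\{1\} : 1/\alpha\in K_\alpha\}.
\]
Its topology and geometry are studied in \cite{CJK,ABF,ACG}. The purpose of this note is to give a simpler proof of the following result of Astorg, Benini and Fagella \cite[Theorem C]{ABF}. The terminology is recalled in Section~\ref{sec:natfam}.

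\begin{thmA}[Universality of the Tandelbrot set]
Let $\{f_\la\}_{\la\in\D}$ be a natural family of meromorphic maps and let $v_0$ be an asymptotic value of $f_0$. Suppose that
\begin{enumerate}[\rm (1)]
\item $v_0$ is active, and its forward orbit does not persistently contain a critical point;
\item some tract of $f_0$ above $v_0$ is a quasidisk;
\item some simple pole of $f_0$ is not a singular value.
\end{enumerate}
Then there is a topological embedding $\chi$ of $\partial\tcal$ into the activity locus $\acal(v_0)$. Its image can be chosen inside any given neighborhood of $0$.
\end{thmA}

In \cite{ABF} the value $v_0$ is also assumed to be isolated among the singular values. We do not need this.

The proof in \cite{ABF} follows the scheme of Douady and Hubbard. It produces a family of tangent-like restrictions, and then applies a parameter straightening theorem, to which most of that paper is devoted. That theorem requires a classification of hybrid classes (which are countable, and are orbits of a ``wringing map''), the connectedness of $\tcal$, a theory of $J$-stability, a study of hyperbolic and non-hyperbolic components, the finiteness of the fibers of the straightening map, and a computation of its degree.

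None of these steps is used here. Our starting point is that the domains $U$ of the tangent-like restrictions can be made as small as we wish, while the range $V$ stays fixed. We extend the restrictions to quasiregular maps $G_c$ of the plane, with free asymptotic value $1/c$, and call the result an \emph{extended tangent-like family}. Its \emph{size} measures how small the domains $U$ are (Definition~\ref{def:family}). We only consider global conjugacies that are conformal near the attracting fixed point; we call these \emph{marked} (Definition~\ref{def:marked}). For families of small size we prove the following.

\begin{thmB}[The inverse of the straightening map]
There is an absolute constant $\eps>0$ with the following property. Let $\{G_c\}$ be an extended tangent-like family of size $\eps$. For every $\alpha\in\tcal$ there is exactly one parameter $c=\sigma(\alpha)$ for which there is a marked hybrid conjugacy from $T_\alpha$ to $G_c$. The map $\sigma:\tcal\to\C$ is injective, and it is continuous at every point of $\partial\tcal$.
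\end{thmB}

The mechanism is easiest to see for uniqueness. If $c$ and $c'$ correspond to the same $\alpha$, then $G_c$ and $G_{c'}$ are conjugate by a map whose Beltrami coefficient is $O(|c-c'|)$. This map fixes $0,1,\infty$ and sends $1/c$ to $1/c'$. But $1/c$ is very close to the fixed point $\infty$, so it can only be moved by a small fraction of $|c-c'|$. Hence $c=c'$. The same estimate, applied to the limit set of a pull-back iteration, gives existence. Theorem B concerns only families of small size, which suffices for Theorem A; we do not reprove the general straightening theorems of \cite{ABF}.

Several ingredients are borrowed. The return map of Section~\ref{sec:finding} is the one found in \cite[Section 8]{ABF}, and Lemma~\ref{lem:shoot} is a version of the Shooting Lemma of \cite{ABF0}. The gluing of an attracting fixed point, and the argument for continuity at $\partial\tcal$, are due to Douady and Hubbard \cite{DH} and were adapted to this setting in \cite{GK,ABF}. The pull-back operator is modeled on Thurston's iteration \cite{DH2}. Related iterations were used by Levin, Shen and van Strien \cite{LSvS} and by Chen, Jiang and Keen \cite{CJK2} to prove transversality, and by Shen and Wang \cite{SW} to construct polynomial tunings. Our contribution is the contraction argument of Section~\ref{sec:pullback}, which replaces the proof of bijectivity.

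\medskip
\noindent\textbf{Organization of the paper}

Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:model} contains two elementary lemmas on the model family. Theorem B is proved in Section~\ref{sec:families}, and Theorem A in Section~\ref{sec:finding}.

\medskip
\noindent\textbf{Notations}

We write $\D_r=\{|z|<r\}$, $\D=\D_1$ and $1/0=\infty$. We fix once and for all
\[
B=\ov{\D_2},\qquad V=\rs\setminus B,\qquad \Delta=\D_{1/2},
\]
so that $c\mapsto 1/c$ maps $\Delta$ onto $V$. Closures and uniform convergence refer to the sphere $\rs$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Holomorphic motions, quasiconformal maps}

We denote by $\mu_F$ the Beltrami coefficient of $F$. A \emph{normalized map} is a quasiconformal homeomorphism of $\rs$ that fixes $0$, $1$ and $\infty$. We freely use the chain rule for Beltrami coefficients, the fact that quasiconformal maps preserve null sets, and the fact that two such maps which agree on a measurable set have the same coefficient a.e.\ on it.

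\begin{theo}[Existence and compactness \cite{Ahl,LV}]\label{th:qc}\leavevmode
\begin{enumerate}[\rm (a)]
\item Let $\mu\in L^\infty(\C)$. For $|t|<1/\|\mu\|_\infty$ there is a unique normalized map $F_t$ with coefficient $t\mu$, and $t\mapsto F_t(z)$ is holomorphic for every $z$.
\item A sequence of normalized maps $F_k$ of uniformly bounded dilatation has a subsequence which converges uniformly, together with the inverses, to a normalized map $F$. The derivatives converge weakly in $L^2_{\rm loc}$. In particular, if all $\mu_{F_k}$ vanish a.e.\ on a fixed measurable set, so does $\mu_F$.
\end{enumerate}
\end{theo}

\begin{theo}[Quasiconformal extension, {\cite[II.8]{LV}, \cite[Section 2.3]{BF}}]\label{th:ext}\leavevmode
\begin{enumerate}[\rm (a)]
\item A conformal map from a half-plane onto a quasidisk extends to a quasiconformal homeomorphism of $\rs$.
\item Let $A_1,A_2\subset\rs$ be disjoint closed Jordan domains, and let $F_i$ be a quasiconformal embedding of a neighborhood of $A_i$ in $\rs$. If $F_1(A_1)\cap F_2(A_2)=\varnothing$, then some quasiconformal homeomorphism of $\rs$ agrees with $F_i$ on $A_i$ for $i=1,2$.
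\end{enumerate}
\end{theo}

Part (b) is the usual interpolation in an annulus bounded by quasicircles, applied after slightly enlarging the $A_i$ to domains with analytic boundary.

A \emph{holomorphic motion} of $A\subset\rs$ over $\D_r$ is a family of injections $h_c:A\to\rs$, $c\in\D_r$, such that $h_0=\id$ and $c\mapsto h_c(z)$ is holomorphic for each $z\in A$.

\begin{theo}[$\la$-lemma \cite{MSS,BR,Slo}]\label{th:lambda}
Every holomorphic motion over a disk extends to a holomorphic motion of $\rs$. If $h_c$ is a holomorphic motion of $\rs$, then $h_c(z)$ and $h_c^{-1}(z)$ are continuous in $(c,z)$, each $h_c$ is quasiconformal, and $\|\mu_{h_{c'}\circ h_c^{-1}}\|_\infty$ is at most the pseudo-hyperbolic distance from $c$ to $c'$.
\end{theo}

For a motion over $\Delta$ this gives
\begin{equation}\label{eq:motion}
\|\mu_{h_{c'}\circ h_c^{-1}}\|_\infty\le\frac{2|c-c'|}{|1-4\bar c c'|}\le 3|c-c'|\qquad\text{if } |c|,|c'|\le\tfrac1{12}.
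\end{equation}

The next lemma is a soft form of Teichm\"uller's distortion theorem. It fixes the constant $\eps$ for the rest of the paper.

\begin{lem}[Points near infinity hardly move]\label{lem:eps}
There is $\eps\in(0,\frac1{12}]$ with the following property. If $F$ is a normalized map with $k=\|\mu_F\|_\infty\le\frac12$, and $F(1/c)=1/c'$ with $|c|\le\eps$, then $|c-c'|\le k/6$.
\end{lem}

\begin{proof}
By the theorems of Montel and Hurwitz, holomorphic maps $u:\D\to\C\setminus\{0,1\}$ tend to $0$ locally uniformly as $u(0)\to0$. So we can choose $\eps$ such that $|u(0)|\le\eps$ implies $|u-u(0)|\le\frac1{12}$ on $\ov{\D_{1/2}}$. The Schwarz lemma then gives $|u(t)-u(0)|\le|t|/6$ for $|t|\le\frac12$.

We may assume $c\ne0$ and $k\neq0$. Let $F_t$ be the normalized map with coefficient $t\mu_F/k$, and apply the above to $u(t)=1/F_t(1/c)$, which satisfies $u(0)=c$ and $u(k)=c'$.
\end{proof}

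\subsection{Meromorphic maps, families and bifurcations}\label{sec:natfam}

We follow the definitions of \cite{ABF}. Meromorphic maps $f:\C\to\rs$ are transcendental. The set $S(f)$ of singular values is the closure of the set of critical and asymptotic values, and $f$ is a covering over $\rs\setminus S(f)$. A \emph{tract} above $v$ is a simply connected domain on which $f$ is a covering of a punctured Jordan neighborhood of $v$.

A holomorphic family $\{f_\la\}_{\la\in\D}$ is \emph{natural} if
\[
f_\la=\phi_\la\circ f_0\circ\psi_\la^{-1}
\]
for holomorphic motions $\phi_\la,\psi_\la$ of $\rs$ with $\psi_\la(\infty)=\infty$. Given an asymptotic value $v_0$ of $f_0$, set
\[
v_\la=\phi_\la(v_0),\qquad a_n(\la)=f_\la^n(v_\la).
\]
The map $a_n$ is holomorphic, with values in $\rs$, on the open set $\Lambda_n$ defined by $\Lambda_0=\D$ and $\Lambda_{n+1}=\Lambda_n\setminus a_n^{-1}(\infty)$. Every $\Lambda_n$ is connected or empty, because at each step we remove either a closed discrete subset or everything. A parameter at which some $a_n$ equals $\infty$ is called a \emph{virtual cycle parameter}.

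The asymptotic value is \emph{passive} at $\la$ if, on some neighborhood of $\la$, either some $a_n$ is identically $\infty$, or all the $a_n$ are defined and form a normal family. Otherwise it is \emph{active}. The parameters at which it is active form a closed subset $\acal(v_0)$ of $\D$.

Hypothesis (1) of Theorem A says that $0\in\acal(v_0)$, and that for no $n$ is $a_n(\la)$ a critical point of $f_\la$ identically in $\la$. Since $\Lambda_n$ is connected, it makes no difference whether this identity is understood locally or on all of $\Lambda_n$.

\section{The model family}\label{sec:model}

\begin{lem}[Basic properties]\label{lem:model}\leavevmode
\begin{enumerate}[\rm (a)]
\item $T_\alpha$ is the only holomorphic covering $\C\to\rs\setminus\{1,1/\alpha\}$ that fixes $0$ with multiplier $1/8$.
\item $\tcal$ is compact, and for $\alpha\in\tcal$ the map $T_\alpha$ sends $\D_2$ injectively into $\D$.
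\item Every point of $\partial\tcal$ is a limit of parameters $\alpha\in\tcal$ for which $T_\alpha^k(1/\alpha)=\infty$ for some $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The formula shows that $T_\alpha$ is such a covering, and any two of them differ by precomposition with an affine map that fixes $0$ with derivative $1$.

(b) We argue as in \cite[Lemma 4.1]{ABF}. Let $r=\min(1,1/|\alpha|)$. The inverse branch of $T_\alpha$ fixing $0$ is univalent on $\D_r$ and has derivative $8$ at $0$. By Koebe's theorem its image contains $\D_{2r}$. Thus $T_\alpha$ maps $\D_{2r}$ injectively into $\D_r$, and $\D_{2r}\subset\Omega_\alpha$. If $|\alpha|>1/2$ then $1/\alpha\in\D_{2r}$, so $\alpha\notin\tcal$. Hence $\tcal\subset\ov\Delta$, and $r=1$ on $\tcal$. Finally $\tcal$ is closed, since being attracted to $0$ is an open condition.

(c) The parameter $0$ has the required property itself. Let $\alpha_0\in\partial\tcal\setminus\{0\}$, and suppose that a small disk around $\alpha_0$ contains no such parameter. On this disk the functions $T^k_\alpha(1/\alpha)$ avoid $\infty$ and the poles $8(2\pi i j-\log\alpha)/(\alpha-1)$, $j\in\Z$, so they form a normal family by Montel's theorem. They tend to $0$ on a non-empty open subset, hence on the whole disk. This contradicts $\alpha_0\in\tcal$.
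\end{proof}

\begin{lem}[A linearizing disk containing $1$]\label{lem:theta}
For $\alpha\in\tcal$ there is a unique holomorphic map $\theta_\alpha:\D_2\to\C$ such that
\[
\theta_\alpha(0)=0,\qquad\theta_\alpha(1)=1,\qquad T_\alpha(\theta_\alpha(w))=\theta_\alpha(w/8).
\]
It extends to a univalent map $\D_8\to\Omega_\alpha$.
\end{lem}

\begin{proof}
The Koenigs function $\lim 8^nT_\alpha^n:\Omega_\alpha\to\C$ is injective on $\D_2$, by Lemma~\ref{lem:model}(b) and Hurwitz's theorem. So a multiple $\kappa$ of it satisfies $\kappa(0)=0$, $\kappa(1)=1$ and $\kappa\circ T_\alpha=\kappa/8$. Let $\theta$ be the local inverse of $\kappa$ fixing $0$.

Suppose that $\theta$ has been extended to a map $\D_r\to\Omega_\alpha$. Then $\kappa\circ\theta=\id$, so $\theta$ is univalent and can take the value $1$ only at $w=1$. It omits $1/\alpha$, which is not in $\Omega_\alpha$. If it also omits $1$, then lifting $w\mapsto\theta(w/8)$ by the covering $T_\alpha$ extends $\theta$ to a map $\D_{8r}\to\Omega_\alpha$. This is always possible when $r\le1$, so $\theta$ extends to $\D_8$. If $\theta(1)\neq1$, it would be possible for every $r$, and $\theta$ would be an injective entire function omitting $1$. Hence $\theta(1)=1$.

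Any other solution $\tilde\theta$ takes values in $\Omega_\alpha$. The map $\kappa\circ\tilde\theta$ commutes with $w\mapsto w/8$, so it is linear, and it fixes $1$. Therefore $\tilde\theta=\theta$.
\end{proof}

\section{Tangent-like families: proof of Theorem B}\label{sec:families}

\subsection{Extended families and marked conjugacies}

\begin{defi}[Extended tangent-like family]\label{def:family}
An \emph{extended tangent-like family of size $\eps$} is a family of maps $G_c=\xi_c\circ G_0\circ h_c^{-1}$, $c\in\Delta$, where
\begin{enumerate}[\rm (i)]
\item $G_0:\C\to\C\setminus\{1\}$ is a quasiregular covering map with $G_0(z)=z/8$ on $B$;
\item $\xi_c$ and $h_c$ are holomorphic motions of $\rs$ over $\Delta$, equal to the identity on $B$, with $\xi_c(\infty)=1/c$ and $h_c(\infty)=\infty$;
\item $G_c$ is holomorphic on $U_c:=G_c^{-1}(V)$, and $U_c\subset\{|z|\ge1/\eps\}$.
\end{enumerate}
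\end{defi}

We fix such a family throughout this section. Each $G_c:\C\to\rs\setminus\{1,1/c\}$ is a universal covering, equal to $z/8$ on $B$, and $G_c(z)$ is continuous in $(c,z)$.

\begin{lem}[Bounded dilatation]\label{lem:bounded}
There is $M$ such that every composition of maps $G_c$ with $|c|\le\eps$ has dilatation at most $M$ where it is defined.
\end{lem}

\begin{proof}
By \eqref{eq:motion}, the dilatations of these $G_c$ have a common bound $M$. Moreover $\mu_{G_c}=0$ a.e.\ on $U_c\cup B$. A point outside $U_c$ is mapped into $B$, and all the maps send $B$ into itself. So along each orbit at most one factor contributes to the dilatation.
\end{proof}

\begin{defi}[Marked conjugacy]\label{def:marked}
Let $\alpha\in\tcal$. A \emph{marked conjugacy} from $T_\alpha$ to $G_c$ is a normalized map $H$ such that $H\circ T_\alpha=G_c\circ H$ on $\C$ and $H^{-1}$ is holomorphic on $\D_2$. It is \emph{hybrid} if $\mu_H=0$ a.e.\ on $K_\alpha$.
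\end{defi}

Every marked conjugacy satisfies
\begin{equation}\label{eq:marked}
H(1/\alpha)=1/c,\qquad H\circ\theta_\alpha=\id\ \text{ on }B,\qquad H(K_\alpha\setminus\{\infty\})\subset U_c.
\end{equation}
Indeed, $H$ matches the omitted values, and the second relation is the uniqueness in Lemma~\ref{lem:theta}. It implies $H(K_\alpha)\subset V$, and the third relation follows by invariance of $K_\alpha$.

\subsection{The pull-back operator}\label{sec:pullback}

Fix $\alpha\in\tcal$, and write $T,\Omega,K,\theta$ for $T_\alpha,\Omega_\alpha,K_\alpha,\theta_\alpha$. Let
\[
X=\{H\text{ normalized}: H\circ\theta=\id\text{ on }B,\ \ \mu_H=0\text{ a.e.\ on }K\}.
\]
This set is not empty: apply Theorem~\ref{th:ext}(b) to $\theta^{-1}$ on $\theta(B)$ and to $z\mapsto Rz$ on $\rs\setminus\theta(\D_3)$, with $R$ large. For $H\in X$ we have $H(K)\subset V$, so
\[
c(H):=1/H(1/\alpha)\in\Delta.
\]
The maps $H\circ T$ and $G_{c(H)}$ are universal coverings of the same twice punctured sphere, and both fix $0$. Hence there is a unique homeomorphism $\lcal H$ of $\C$ such that
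\begin{equation}\label{eq:L}
G_{c(H)}\circ\lcal H=H\circ T,\qquad \lcal H(0)=0.
\end{equation}
It is quasiconformal, and we extend it by $\lcal H(\infty)=\infty$.

\begin{lem}[Invariance of $X$]\label{lem:inv}
If $H\in X$, then $\lcal H\in X$ and $|c(\lcal H)|\le\eps$.
\end{lem}

\begin{proof}
Let $c=c(H)$. On $B$, both $\lcal H\circ\theta$ and the identity are lifts of $w\mapsto w/8$ by $G_c$ that fix $0$, so they coincide. In particular $\lcal H(1)=1$. Since $H(K)\subset V$, equation \eqref{eq:L} shows that $\lcal H$ maps $K\setminus\{\infty\}$ into $U_c$. There $G_c$ is holomorphic, so $\mu_{\lcal H}=0$ a.e.\ on $K$. Finally $1/\alpha\in K$, so $\lcal H(1/\alpha)\in U_c\cup\{\infty\}$, which gives $|c(\lcal H)|\le\eps$.
\end{proof}

By \eqref{eq:marked} and \eqref{eq:L}, the fixed points of $\lcal:X\to X$ are exactly the marked hybrid conjugacies from $T$ to members of the family. The next proposition is the main step of the paper.

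\begin{prop}[Contraction]\label{prop:key}
A set $Y\subset X$ with $Y\subset\lcal(Y)$ has at most one element.
\end{prop}

\begin{proof}
Assume $Y\ne\varnothing$. By Lemma~\ref{lem:inv}, $|c(H)|\le\eps$ for all $H\in Y$, so
\[
\delta:=\sup_{H,H'\in Y}|c(H)-c(H')|\le2\eps\le\tfrac16.
\]
We claim that
\begin{equation}\label{eq:claim}
\|\mu_{H'\circ H^{-1}}\|_\infty\le3\delta\qquad\text{for all }H,H'\in Y.
\end{equation}
This implies the proposition. Indeed, $H'\circ H^{-1}$ is normalized and sends $1/c(H)$ to $1/c(H')$, so Lemma~\ref{lem:eps} gives $|c(H)-c(H')|\le\delta/2$. Hence $\delta=0$, and then $H=H'$ by \eqref{eq:claim}.

To prove the claim, let $Z=T^{-1}(\theta(B))$. The closed Jordan domain $\theta(B)$ contains one omitted value of $T$ in its interior and misses the other, so $Z$ is connected. Also $0\in Z$ and $\Omega=\bigcup_{n\ge0}T^{-n}(Z)$. Given $H,H'\in Y$, choose $H_1,H_1'\in Y$ with $H=\lcal H_1$ and $H'=\lcal H_1'$, and set
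\[
c=c(H_1),\qquad c'=c(H_1'),\qquad F=H'\circ H^{-1},\qquad F_1=H_1'\circ H_1^{-1}.
\]
We show by induction on $n$, for all pairs $H,H'\in Y$ at once, that $|\mu_F|\le3\delta$ a.e.\ on $H(T^{-n}(Z))$.

Since $\xi_c$ and $\xi_{c'}$ are the identity on $B$, equation \eqref{eq:L} gives
\[
G_0\circ h_c^{-1}\circ H=\theta^{-1}\circ T=G_0\circ h_{c'}^{-1}\circ H'\qquad\text{on }Z.
\]
Thus $h_c^{-1}\circ H$ and $h_{c'}^{-1}\circ H'$ are lifts of the same map on the connected set $Z$. Both fix $0$, so they agree on $Z$. In other words $F=h_{c'}\circ h_c^{-1}$ on $H(Z)$, and the case $n=0$ follows from \eqref{eq:motion}.

If $z\in\C\setminus Z$, then $H_1(T(z))$ and $H_1'(T(z))$ lie in $V$. So $H(z)\in U_c$ and $H'(z)\in U_{c'}$, where $G_c$ and $G_{c'}$ respectively are locally conformal. As $G_{c'}\circ F=F_1\circ G_c$ by \eqref{eq:L}, we get
\[
|\mu_F(H(z))|=|\mu_{F_1}(H_1(T(z)))|\qquad\text{for a.e. }z\in\C\setminus Z.
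\]
Together with the case $n=0$, this gives the inductive step. Hence $|\mu_F|\le3\delta$ a.e.\ on $H(\Omega)$. On $H(K)$ we have $\mu_F=0$ a.e., by the definition of $X$. This proves \eqref{eq:claim}.
\end{proof}

\begin{prop}[The fixed point]\label{prop:fixed}
The operator $\lcal$ has exactly one fixed point in $X$.
\end{prop}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:key}, applied to the set of fixed points.

For existence, take $H_0\in\lcal(X)$, and let $H_n=\lcal^nH_0$ and $c_n=c(H_n)$. Then $|c_n|\le\eps$, and
\[
G_{c_0}\circ\dots\circ G_{c_{n-1}}\circ H_n=H_0\circ T^n
\]
outside a closed countable set. By Lemma~\ref{lem:bounded}, the dilatations of the $H_n$ are uniformly bounded. By Theorem~\ref{th:qc}(b), the set $Y$ of their subsequential limits is non-empty and contained in $X$.

Let $H=\lim H_{n_k}\in Y$. After a further extraction, $H_{n_k-1}\to H'\in Y$. Passing to the limit in \eqref{eq:L} gives $G_{c(H')}\circ H=H'\circ T$, that is, $H=\lcal H'$. Thus $Y\subset\lcal(Y)$. By Proposition~\ref{prop:key}, $Y$ is a single point, which is therefore fixed.
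\end{proof}

\subsection{Injectivity and continuity}

\begin{proof}[Proof of Theorem B]
For $\alpha\in\tcal$, let $H_\alpha$ be the fixed point given by Proposition~\ref{prop:fixed}, and let $\sigma(\alpha)=c(H_\alpha)$. This is the unique parameter in the statement, and $|\sigma(\alpha)|\le\eps$. On $T_\alpha^{-n}(\theta_\alpha(\D_2))$ we have $G_{\sigma(\alpha)}^n\circ H_\alpha=\theta_\alpha^{-1}\circ T_\alpha^n$. These sets cover $\Omega_\alpha$, so $H_\alpha$ is $M$-quasiconformal by Lemma~\ref{lem:bounded}, with $M$ independent of $\alpha$.

\emph{Injectivity.} If $\sigma(\alpha)=\sigma(\beta)$, the normalized map $F=H_\beta^{-1}\circ H_\alpha$ conjugates $T_\alpha$ to $T_\beta$. Its Beltrami coefficient is $T_\alpha$-invariant and vanishes near $0$, hence a.e.\ on $\Omega_\alpha$. It also vanishes a.e.\ on $K_\alpha$, because $F(K_\alpha)=K_\beta$ and both conjugacies are hybrid. So $F=\id$ and $\alpha=\beta$.

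\emph{Continuity.} Let $\alpha_k\in\tcal$ tend to $\alpha\in\partial\tcal$. It suffices to show that every subsequential limit $c$ of $\sigma(\alpha_k)$ equals $\sigma(\alpha)$. Along a further subsequence, $H_{\alpha_k}$ converges to a marked conjugacy $H$ from $T_\alpha$ to $G_c$. We will correct $H$ so as to make it hybrid.

Let $\mu=\mu_H$ on $K_\alpha$ and $\mu=0$ on $\Omega_\alpha$. By \eqref{eq:marked}, $G_c$ is holomorphic near $H(K_\alpha\setminus\{\infty\})$, so $\mu$ is $T_\alpha$-invariant. For $|t|<1/\|\mu\|_\infty$, let $F_t$ be the normalized map with coefficient $t\mu$. It is conformal on $\Omega_\alpha$, and $F_t\circ T_\alpha\circ F_t^{-1}$ is holomorphic. By Lemma~\ref{lem:model}(a),
\[
F_t\circ T_\alpha\circ F_t^{-1}=T_{\alpha(t)},\qquad\text{where }\alpha(t)=1/F_t(1/\alpha).
\]
The holomorphic function $\alpha(t)$ takes values in $\tcal$, and $\alpha(0)=\alpha\in\partial\tcal$. By the open mapping theorem it is constant. So $F_1$ commutes with $T_\alpha$, and $H\circ F_1^{-1}$ is again a marked conjugacy from $T_\alpha$ to $G_c$. Its coefficient vanishes a.e.\ on $F_1(K_\alpha)=K_\alpha$. Hence $c=\sigma(\alpha)$.
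\end{proof}

\section{Finding tangent-like families: proof of Theorem A}\label{sec:finding}

From now on $\{f_\la\}$ satisfies the hypotheses of Theorem A. We will use the following consequence of the Implicit Function Theorem: if $\Phi(s,z)$ is holomorphic and locally injective in $z$, and $z(s)$ is a continuous function such that $\Phi(s,z(s))$ is holomorphic, then $z(s)$ is holomorphic.

\subsection{Virtual cycles}

\begin{lem}[Small inverse branches]\label{lem:branches}
There are an arbitrarily small disk $D\Subset\D$ centered at $0$, a disk $N=\rs\setminus\ov{\D_R}$, and holomorphic maps $b_j:D\times N\to\C$, $j\ge1$, such that
\[
f_\la^2(b_j(\la,w))=w,\qquad b_j\to\infty\ \text{ uniformly as }j\to\infty,
\]
and $b_i(\la,w)\neq b_j(\la,w)$ whenever $i\ne j$.
\end{lem}

\begin{proof}
Let $p$ be the pole given by (3), and let $W'\Subset W$ be disks around $p$ disjoint from $S(f_0)$. Since $p$ is simple, for small $D$ and $N$ there is a holomorphic map $\ell:D\times N\to\C$ with $f_\la(\ell(\la,w))=w$ and $\phi_\la^{-1}(\ell(\la,w))\in W'$.

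By Picard's theorem, $f_0$ has infinitely many inverse branches $\beta_j:W\to\C$. Their images are disjoint, so they form a normal family. They tend to $\infty$ pointwise, hence uniformly on $W'$. Set
\[
b_j(\la,w)=\psi_\la\circ\beta_j\circ\phi_\la^{-1}(\ell(\la,w)).
\]
This is a continuous solution of $f_\la(b_j)=\ell$ at which $f_\la$ is locally injective, so it is holomorphic. The other properties are clear.
\end{proof}

Conjugating the family by $z\mapsto z/R$ changes neither the hypotheses nor the activity locus. So we assume that $R=1$, and in particular $\ov V\subset N$.

\begin{lem}[Shooting]\label{lem:shoot}
Suppose that $a_n$ has an isolated pole at $\la_*\in D$. Then for all large $j$ there are holomorphic maps $\la_j:N\to D\setminus\{\la_*\}$, tending uniformly to $\la_*$, such that
\[
a_n(\la_j(w))=b_j(\la_j(w),w),\qquad\text{and hence}\qquad a_{n+2}(\la_j(w))=w.
\]
\end{lem}

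\begin{proof}
Write $1/a_n=\zeta^d$, where $\zeta$ is a local coordinate vanishing at $\la_*$. Since $D\times N$ is simply connected, for large $j$ we can write $1/b_j=\eta_j^d$, where $\eta_j$ is holomorphic, has no zeros, and tends to $0$ uniformly. By Rouch\'e's theorem, the equation $\zeta(\la)=\eta_j(\la,w)$ has exactly one solution $\la_j(w)$ in a fixed small neighborhood of $\la_*$, and this solution is simple. So it is holomorphic in $w$. It differs from $\la_*$ and tends to $\la_*$, because $0<|\zeta(\la_j(w))|\le\sup|\eta_j|$.
\end{proof}

\begin{lem}[Virtual cycle parameters]\label{lem:virtual}\leavevmode
\begin{enumerate}[\rm (a)]
\item The poles of every $a_n$ are isolated. Hence every virtual cycle parameter lies in $\acal(v_0)$.
\item There are $\la_*\in D$ and $n\ge1$ such that $a_n(\la_*)=\infty$ and $f_{\la_*}^n$ is locally injective at $v_{\la_*}$.
\end{enumerate}
\end{lem}

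\begin{proof}
Some $a_k$ takes the value $\infty$ in $D$. Otherwise all the $a_k$ would avoid the three disjoint holomorphic graphs $\infty$, $b_1(\cdot,\infty)$ and $b_2(\cdot,\infty)$, and would form a normal family on $D$, contrary to activity. Take $k$ minimal. Then $a_k$ is defined on $D$ and, again by activity, is not identically $\infty$. So it has an isolated pole $\la'\in D$.

By Lemma~\ref{lem:shoot}, $a_{k+2}$ has an isolated pole in $D$, then so does $a_{k+4}$, and so on. Thus no $\Lambda_n$ is empty, and no $a_n$ is identically $\infty$ on the connected set $\Lambda_n$. This proves (a).

By (1), for $\la\ne\la'$ close to $\la'$, none of $a_0(\la),\dots,a_{k-1}(\la)$ is a critical point of $f_\la$. Apply Lemma~\ref{lem:shoot} at $\la'$, and let $\la_*=\la_j(\infty)$ with $j$ large. The map $f_{\la_*}^2$ is locally injective at $a_k(\la_*)=b_j(\la_*,\infty)$, since it has the inverse branch $b_j(\la_*,\cdot)$. So (b) holds with $n=k+2$.
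\end{proof}

\subsection{Construction of the family}

\begin{prop}[Existence of families of small size]\label{prop:exist}
There are $m\ge1$, an injective holomorphic map $c\mapsto\la(c)$ from $\Delta$ to $D$, and an extended tangent-like family $\{G_c\}$ of size $\eps$ such that
\[
a_m(\la(c))=1/c\qquad\text{and}\qquad G_c=f_{\la(c)}^{m+1}\ \text{ on }U_c.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the tangent-like restrictions.} Let $\Sigma$ be the tract given by (2), and let $\rho:\D\to f_0(\Sigma)\cup\{v_0\}$ be a Riemann map with $\rho(0)=v_0$. There is a conformal map $\omega$ from the left half-plane onto $\Sigma$ such that $f_0\circ\omega=\rho\circ\exp$. By Theorem~\ref{th:ext}(a), $\omega$ extends to a quasiconformal homeomorphism of $\rs$. The points $\omega(-1+2\pi ik)$, $k\in\Z$, lie in a single fiber of $f_0$, so $\omega(\infty)=\infty$.

Take $\la_*$ and $n$ from Lemma~\ref{lem:virtual}(b), and set $m=n+2$. Let $\iota(\la,\cdot)$ be the local inverse of $f_\la^n$, defined and holomorphic near $(\la_*,\infty)$, with $\iota(\la,a_n(\la))=v_\la$. Apply Lemma~\ref{lem:shoot} at $\la_*$. For large $j$, $c\in\Delta$ and $w\in N$, put
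\[
\la(c)=\la_j(1/c),\qquad r_c(w)=\iota\big(\la(c),b_j(\la(c),w)\big).
\]
Then $a_m(\la(c))=1/c$, so $c\mapsto\la(c)$ is injective. Moreover $f^m_{\la(c)}\circ r_c=\id$ and $r_c(1/c)=v_{\la(c)}$. As $j\to\infty$, we have $\la(c)\to\la_*$ and $r_c(w)\to v_{\la_*}$ uniformly in $(c,w)$. So for large $j$ we may define
\[
E_c=\rho^{-1}\circ\phi_{\la(c)}^{-1}\circ r_c:N\to\D,\qquad Q_c=\psi_{\la(c)}\circ\omega,\qquad U_c=Q_c\big(\exp^{-1}(E_c(V))\big).
\]
The map $E_c$ is a quasiconformal embedding with $E_c(1/c)=0$, and $Q_c$ is a quasiconformal homeomorphism of $\rs$ fixing $\infty$. Both are jointly continuous in $c$ and their argument. As $j\to\infty$, $E_c\to0$ uniformly, so the sets $U_c$ shrink to $\infty$ uniformly in $c$. We fix $j$ so large that $U_c\subset\{|z|\ge1/\eps\}$ for all $c\in\Delta$.

On the left half-plane we have $f_{\la(c)}\circ Q_c=\phi_{\la(c)}\circ\rho\circ\exp$. Therefore
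\[
g_c:=f_{\la(c)}^{m+1}|_{U_c}=E_c^{-1}\circ\exp\circ\,Q_c^{-1}.
\]
By Theorem~\ref{th:ext}(b), the map $w\mapsto E_c(2/w)$ extends from $\ov\D$ to a quasiconformal homeomorphism of $\rs$ fixing $0$ and $\infty$. Lifting it by $\exp$, we see that $U_c$ is a quasidisk with $\infty$ on its boundary. Thus $g_c:U_c\to V\setminus\{1/c\}$ is a holomorphic universal covering.

\emph{Step 2: extension of $g_0$.} By Theorem~\ref{th:ext}(b), there is a quasiconformal homeomorphism $E$ of $\rs$ equal to $E_0$ on $\ov V$ and to $1/(z-1)$ on $\{|z-1|\le\frac12\}$. Then
\[
\widetilde G=E^{-1}\circ\exp\circ\,Q_0^{-1}:\C\to\C\setminus\{1\}
\]
is a quasiregular covering which extends $g_0$, and $\widetilde G^{-1}(V)=U_0$. Choose a lift $s:\D_8\to\C$ with $\widetilde G(s(z))=z/8$. It is a quasiconformal embedding, and both $B$ and $s(B)$ are disjoint from $\ov{U_0}$. By Theorem~\ref{th:ext}(b) again, some quasiconformal homeomorphism $J$ of $\rs$ equals $s$ on $B$ and the identity on $\ov{U_0}$. The map $G_0=\widetilde G\circ J$ satisfies condition (i) of Definition~\ref{def:family}. It extends $g_0$, and $G_0^{-1}(V)=U_0$.

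\emph{Step 3: the holomorphic motions.} By Theorem~\ref{th:lambda}, there is a holomorphic motion $\xi_c$ of $\rs$ over $\Delta$ with $\xi_c=\id$ on $B$ and $\xi_c(\infty)=1/c$. The function $E_c\circ\xi_c\circ g_0(z)$ is continuous and has no zeros on the simply connected set $\Delta\times U_0$. Let $L_c(z)$ be its continuous logarithm with $L_0=Q_0^{-1}$, and let $h_c=Q_c\circ L_c:U_0\to U_c$. Then $h_0=\id$ and
\[
g_c\circ h_c=\xi_c\circ g_0 .
\]
So $h_c$ is a lift of the homeomorphism $\xi_c:V\setminus\{\infty\}\to V\setminus\{1/c\}$ to the universal coverings, and is therefore a homeomorphism onto $U_c$. The same equation and the Implicit Function Theorem show that $h_c(z)$ is holomorphic in $c$.

The sets $U_c$ avoid $B\cup\{\infty\}$. So we can extend the motion $h_c$ by the identity to $B\cup\{\infty\}$, and then to $\rs$ by Theorem~\ref{th:lambda}. The maps $G_c=\xi_c\circ G_0\circ h_c^{-1}$ satisfy $G_c^{-1}(V)=h_c(U_0)=U_c$, and $G_c=g_c$ on $U_c$. Conditions (ii) and (iii) follow.
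\end{proof}

\subsection{Universality of the Tandelbrot set}

\begin{proof}[Proof of Theorem A]
Apply Theorem B to the family of Proposition~\ref{prop:exist}, and define $\chi:\tcal\to D$ by $\chi(\alpha)=\la(\sigma(\alpha))$. This map is injective, and continuous at every point of $\partial\tcal$. As $\partial\tcal$ is compact, $\chi|_{\partial\tcal}$ is a topological embedding. The disk $D$ is as small as we wish, so it only remains to check that $\chi(\partial\tcal)\subset\acal(v_0)$.

Suppose first that $T_\alpha^k(1/\alpha)=\infty$, and let $c=\sigma(\alpha)$. By \eqref{eq:marked}, $G_c^k(1/c)=\infty$, and the earlier points of this orbit lie in $U_c$, where $G_c=f_{\chi(\alpha)}^{m+1}$. Since $1/c=a_m(\chi(\alpha))$, we obtain
\[
a_{m+k(m+1)}(\chi(\alpha))=\infty.
\]
So $\chi(\alpha)\in\acal(v_0)$ by Lemma~\ref{lem:virtual}(a). By Lemma~\ref{lem:model}(c), every point of $\partial\tcal$ is a limit of such parameters $\alpha$. Since $\chi$ is continuous at that point and $\acal(v_0)$ is closed, the theorem follows.
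\end{proof}

\begin{thebibliography}{LSvS19}

\bibitem[ABF21]{ABF0} M. Astorg, A. M. Benini and N. Fagella, \emph{Bifurcation loci of families of finite type meromorphic maps}, arXiv:2107.02663.

\bibitem[ABF26]{ABF} M. Astorg, A. M. Benini and N. Fagella, \emph{A universal model for the bifurcations of asymptotic values}, arXiv:2603.15466.

\bibitem[ACG26]{ACG} M. B. Ahamed, S. Chakraborty and S. Ghosh, \emph{The Tandelbrot set: Jordan boundaries, cusps and real dynamics}, arXiv:2612.18057.

\bibitem[Ahl06]{Ahl} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., University Lecture Series 38, Amer. Math. Soc., 2006.

\bibitem[BF14]{BF} B. Branner and N. Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge Univ. Press, 2014.

\bibitem[BR86]{BR} L. Bers and H. L. Royden, \emph{Holomorphic families of injections}, Acta Math. \textbf{157} (1986), 259--286.

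\bibitem[CJK23]{CJK} T. Chen, Y. Jiang and L. Keen, \emph{Slices of parameter space for meromorphic maps with two asymptotic values}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 99--139.

\bibitem[CJK26]{CJK2} T. Chen, Y. Jiang and L. Keen, \emph{Transversality at virtual centers}, arXiv:2610.28433.

\bibitem[DH85]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem[DH93]{DH2} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[GK08]{GK} P. Ga{\l}\k{a}zka and J. Kotus, \emph{The straightening theorem for tangent-like maps}, Pacific J. Math. \textbf{237} (2008), 77--85.

\bibitem[LSvS19]{LSvS} G. Levin, W. Shen and S. van Strien, \emph{Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps}, arXiv:1902.06732.

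\bibitem[LV73]{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[McM00]{McM} C. T. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. 274, Cambridge Univ. Press, 2000, 1--17.

\bibitem[MSS83]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[S{\l}o91]{Slo} Z. S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\bibitem[SW20]{SW} W. Shen and Y. Wang, \emph{Primitive tuning via quasiconformal surgery}, arXiv:2010.05199.

\end{thebibliography}

\end{document}
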